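\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\Log}{\operatorname{Log}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\rankp}{\operatorname{rank}_\theta}

\title{The structure of varieties with a finite amoeba basis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We ask when the amoeba of a complex variety is an intersection of finitely many amoebas of hypersurfaces. Nisse and Sottile conjectured that this happens only for unions of independent complete intersections, and Goucha and Gouveia refuted the conjecture with the variety of maximal minors. We prove that, for irreducible varieties, it becomes true once parameters are allowed: a nondegenerate variety of codimension $c$ with a finite amoeba basis is, up to a monomial change of coordinates, a family of products of $c$ plane curves. It follows that general complete intersections have no finite amoeba basis. We also determine exactly which surfaces, which linear spaces and which determinantal varieties have one. In particular, no finite test of Camion--Hoffman type exists for any intermediate value of the phaseless rank. Finally, we find all typical phaseless ranks and show that computing the phaseless rank is $\exists\RR$-complete.
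\end{abstract}

\section{Introduction}

This paper deals with a basic finiteness question. To decide whether a system of polynomial equations has a solution with prescribed absolute values, is it enough to test finitely many equations, one at a time? The question is best stated in the language of amoebas. Write $T=(\CC^*)^N$ and $\Log z=(\log|z_1|,\dots,\log|z_N|)$.

\begin{definition}
The \emph{amoeba} of a variety $V\subseteq T$ is $\A(V)=\Log V$. For a Laurent polynomial $f$, we denote by $\A(f)$ the amoeba of its zero set. The polynomials $f_1,\dots,f_r$ form a \emph{finite amoeba basis} of $V$ if
$$\A(V)=\A(f_1)\cap\dots\cap\A(f_r).$$
\end{definition}

Some authors also require the $f_i$ to generate the ideal of $V$ and to be irredundant. Our negative results hold a fortiori for that notion.

\begin{example}\label{ex:intro}
The equations $1+x_1+y_1=0$ and $1+x_2+y_2=0$ form an amoeba basis of the surface they define, since the phases can be chosen separately in each of them. The equations $y=1+x$ and $z=1-x$ do not form one. Taken one at a time they only impose triangle inequalities, while together they imply $|y|^2+|z|^2=2+2|x|^2$.
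\end{example}

The question goes back to Purbhoo \cite{Purbhoo}, who proved that $\A(V)$ is the intersection of the $\A(f)$ over all $f$ vanishing on $V$. Amoeba bases were introduced by Schroeter and de Wolff \cite{SdW}, by analogy with Gr\"obner and tropical bases. Nisse and Sottile \cite{NS} posed the problem of identifying the varieties that have one. They proved that \emph{independent complete intersections} do. These are the varieties defined by polynomials whose Newton polytopes are parallel to linearly independent subspaces. Call an irreducible variety \emph{nondegenerate} if it lies in no coset of a proper subtorus. Nisse and Sottile also proved that a nondegenerate variety has no finite amoeba basis if its amoeba has empty interior. For full-dimensional amoebas we know of no earlier obstruction. The preprint \cite{Nisse} states one for all varieties of codimension $1<c<N$ whose amoeba has the expected dimension, but the surface in Example \ref{ex:intro} contradicts that statement.

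In the first version of \cite{NS} it was conjectured that only unions of independent complete intersections have finite amoeba bases. Goucha and Gouveia \cite{GG} disproved this by showing that the maximal minors of a matrix of indeterminates form an amoeba basis. Our main result says that what the conjecture missed is a set of parameters common to all the equations.

\begin{theorem}[Structure Theorem]\label{thm:main}
Let $V\subseteq(\CC^*)^N$ be an irreducible nondegenerate variety of codimension $c\geq1$. Suppose that $V$ has a finite amoeba basis or, more generally, that $\RR^N\setminus\A(V)$ is a finite union of open convex sets. Then $N\geq 2c$, and there are $N$ multiplicatively independent Laurent monomials
$$t=(t_1,\dots,t_{N-2c}),\qquad x_1,y_1,\ \dots,\ x_c,y_c$$
such that $V$ is an irreducible component of a variety of the form
$$g_1(t,x_1,y_1)=g_2(t,x_2,y_2)=\dots=g_c(t,x_c,y_c)=0.$$
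Moreover, $t$ is dominant on $V$, and each $g_i$ has a two-dimensional Newton polygon with respect to $(x_i,y_i)$.
\end{theorem}

Section 2 sets up the notation and two preliminary lemmas. In Section 3 we recall the link with the phaseless rank, and show that the parameters $t$ are needed and that no algebraic condition can be both necessary and sufficient. Section 4 contains the proof of Theorem \ref{thm:main}. In Section 5 we obtain complete answers for varieties of small dimension, general complete intersections, determinantal varieties and linear spaces. Section 6 settles two further questions of \cite{GG} on the phaseless rank and lists some open problems.

\section{Notation, definitions and first properties}

Varieties are Zariski closed subsets of $T$, possibly reducible, and subtori are connected. For a subtorus $K$ we write $K_\RR=\Log K$, and $K_\CC$ for its complex span. The map $K\mapsto K_\RR$ is a bijection onto the rational subspaces of $\RR^N$, so there are only countably many subtori. Both $T\to T/K$ and $\RR^N\to\RR^N/K_\RR$ are denoted by $\pi_K$. At a smooth point $z$ of $V$ we use the logarithmic tangent space $L_zV=z^{-1}T_zV\subseteq\CC^N$, on which the differential of $\Log$ is the real part. The pairing $\langle\cdot,\cdot\rangle$ on $\CC^N$ is bilinear.

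\begin{definition}
A subset of $\RR^N$ is \emph{finitely concave} if its complement is a finite union of open convex sets.
\end{definition}

The complement of a hypersurface amoeba is nonempty and has finitely many components, all convex \cite[Chapter 6]{GKZ}. Hence a variety with a finite amoeba basis has a finitely concave amoeba. Finite concavity is inherited by intersections with affine subspaces.

Let $V$ be irreducible of codimension $c$, and let $V_K$ be the Zariski closure of $\pi_K(V)$. We denote by $\rho_V(K)$ the dimension of the image of $K_\CC$ in the normal space $\CC^N/L_zV$, for general $z$. This is the quantity $\dim\overline{KV}-\dim V$ used in \cite{DRY}. By generic smoothness,
\begin{equation}\label{eq:rho}
\dim V_K=\dim V-\dim K+\rho_V(K),\qquad \codim V_K=c-\rho_V(K).
\end{equation}
By countability there are points $z$ that are general for all $K$ at once, and we call them \emph{very general}. In particular, $\rho_V$ is submodular on rational subspaces. Note that $\rho_V(K)=0$ exactly when $V$ is $K$-invariant, and that $V$ is nondegenerate exactly when $\dim V_K>0$ for all $K\neq T$.

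\begin{definition}
A subtorus $K$ is a \emph{plane} of $V$ if $\dim K=2$ and $\rho_V(K')=1$ for every nontrivial subtorus $K'\subseteq K$. It is a \emph{wall} of $V$ if
\begin{enumerate}[label=(W\arabic*),leftmargin=.6in]
\item $V_K$ is a hypersurface of $T/K$ that is invariant under no nontrivial subtorus;
\item $\dim V_{K'}>\dim V_K$ for every subtorus $K'\subsetneq K$.
\end{enumerate}
\end{definition}

By \eqref{eq:rho}, condition (W1) means that $\rho_V(K)=c-1$ and $\rho_V(K'')=c$ for all $K''\supsetneq K$. Thus planes, walls and nondegeneracy depend only on $\rho_V$. Our induction will pass through reducible varieties. We call a nonempty variety $X$ \emph{uniform} if all its components have the same function $\rho_X$, and we apply the same three terms to $X$.

A subset of $\RR^N$ is \emph{tame} if its entrywise exponential is semialgebraic. Amoebas are closed and tame. A \emph{patch} is a connected tame real analytic submanifold of dimension $N-1$. To \emph{shrink} a patch is to replace it by a patch contained in it. We use the following standard facts \cite{BCR}.
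\begin{itemize}
\item A tame set with empty interior is a finite union of patches and submanifolds of smaller dimension. If it disconnects $\RR^N$, it contains a patch.
\item If a patch is covered by finitely many closed sets, then after shrinking it lies in one of them.
\item If a patch lies in $\A(V)$, then after shrinking $\Log\colon V\to\RR^N$ has a real analytic section over it.
\end{itemize}

\begin{lemma}\label{lem:residue}
Let $Z$ be an irreducible variety and $\nu\in\CC^N$, and let $K$ be the largest subtorus such that $\nu$ annihilates $K_\CC$. If $\nu$ annihilates $L_zZ$ on a nonempty Euclidean open set of smooth points, then $Z$ lies in a coset of $K$.
\end{lemma}

\begin{proof}
Write $\nu=\sum a_jm_j$, with $m_j\in\ZZ^N$ and the $a_j$ linearly independent over $\QQ$. Then $K_\RR$ is the common kernel of the $m_j$. The rational form $\sum a_j\,d\log z^{m_j}$ vanishes on $Z$. Its residue along a prime divisor $D$ of a smooth projective model of $Z$ is $\sum a_j\operatorname{ord}_D z^{m_j}$, so all these orders are zero. Hence each $z^{m_j}$ is constant on $Z$.
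\end{proof}

The next lemma is a version of the obstruction of Nisse and Sottile \cite[Section 5]{NS}.

\begin{lemma}\label{lem:thin}
Let $X$ be a nonempty variety whose amoeba has empty interior. Suppose that $\RR^N\setminus\A(X)$ is covered by finitely many closed convex sets $D_i$ whose interiors miss $\A(X)$. Then $X$ has a degenerate component.
\end{lemma}

\begin{proof}
By density the $D_i$ cover $\RR^N$. Choose $p\in\A(X)$ for which $I=\{i:p\in D_i\}$ has the fewest elements. A small neighborhood $U$ of $p$ is covered by the $D_i$ with $i\in I$, and by minimality $\A(X)\cap U$ lies in all of them.

Each of these sets lies in a half-space $\langle\nu_i,q-p\rangle\geq0$ with $\nu_i\neq0$. Since the half-spaces cover $U$, Gordan's Theorem gives $\sum\lambda_i\nu_i=0$ with $\lambda_i\geq 0$ not all zero. If $\lambda_i>0$, then $\A(X)\cap U$ lies in the hyperplane $\langle\nu_i,q-p\rangle=0$. On an open subset of some component of $X$, the real part of $\nu_i$ therefore vanishes on the tangent spaces. These are complex, so $\nu_i$ annihilates them, and Lemma \ref{lem:residue} applies.
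\end{proof}

\section{Motivation and examples}

We first describe the varieties that any structure theorem has to accommodate.

\subsection{Independent equations and maximal minors}

An independent complete intersection with irreducible equations $g_i$ is the preimage of a product of irreducible hypersurfaces under a surjective homomorphism of tori. Its amoeba is thus $\bigcap\A(g_i)$. Its components are translates of each other by torsion points, so they all have this same amoeba. Passing to irreducible factors of the equations, we see that every component of an independent complete intersection has a finite amoeba basis.

The \emph{phaseless rank} $\rankp(A)$ of a nonnegative matrix $A$ is the least rank of a complex matrix whose entries have absolute values $A_{ij}$ \cite{GG}. For $n\leq m$, let $Y_k^{n,m}$ be the variety of $n\times m$ matrices with nonzero entries and rank at most $k$. Its amoeba consists of the entrywise logarithms of the positive matrices with $\rankp\leq k$.

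Camion and Hoffman \cite{CH} proved that a square matrix has full phaseless rank exactly when it can be permuted and scaled to be strictly diagonally dominant. Goucha and Gouveia proved that $\rankp(A)<n$ if and only if the same holds for all $n\times n$ submatrices of $A$, so the maximal minors form an amoeba basis of $Y_{n-1}^{n,m}$.

\begin{example}
Let $n\geq3$. To see $Y_{n-1}^{n,m}$ in the form of Theorem \ref{thm:main}, choose two entries $x_i,y_i$ in each of the last $c=m-n+1$ columns, and let $t$ consist of all other entries. Then $g_i$ is the minor formed by the first $n-1$ columns and the column of $x_i,y_i$. For general $t$ it defines a line.
\end{example}

\subsection{Conjugate varieties}

In the presence of parameters, the existence of a basis depends on how their phases interact, and algebra alone cannot detect this.

\begin{proposition}\label{prop:galois}
Let $P(x,y)=x+x^{-1}+y+y^{-1}$ and, for $a\in\CC^*$, let
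$$V_a=\{(t,x,y,u,v)\in(\CC^*)^5:\ t=P(x,y),\ t=aP(u,v)\}.$$
This is an irreducible threefold. If $a$ is real, its two equations form an amoeba basis. If $a$ is purely imaginary, $\A(V_a)$ is not finitely concave.
\end{proposition}

\begin{proof}
Eliminating $t$ leaves an equation $x^2+Q(y,u,v)x+1=0$. It is irreducible, because a factorization would make $Q$ a sum of two monomials.

For $|x|=e^\xi$, the point $x+x^{-1}$ runs over the ellipse with foci $\pm2$ and semi-axes $\alpha=2\cosh\xi$ and $\beta=2|\sinh\xi|$. Fix $|x|$ and $|y|$, and suppose that their ellipses have major semi-axes $\alpha\geq\alpha'$. Then $\alpha-\alpha'\leq|P|\leq\alpha+\alpha'$, the first inequality holding because $w\mapsto\frac12(|w-2|+|w+2|)$ is $1$-Lipschitz. As $y+y^{-1}$ moves from $\alpha'$ to $-\alpha'$, we can keep $x+x^{-1}$ on the right half of its ellipse with the opposite imaginary part. So $P$ takes every real value in $[\alpha-\alpha',\alpha+\alpha']$ and, being odd, the opposite values too. For real $a$, each of the two equations can therefore be solved with $t>0$ whenever it can be solved with the given absolute values. This proves the first claim.

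Now let $a=\pm ib$ with $b>0$. Slice the amoeba by $|x|=|y|=|v|=1$, with coordinates $\xi=\log|u|$ and $\tau=\log|t|$. Here $t$ ranges over the nonzero points of $[-4,4]$, and $P(u,v)$ must be purely imaginary. Writing $u+u^{-1}=\alpha\cos\theta+i\beta\sin\theta$, this can be arranged exactly when $|\alpha\cos\theta|\leq2$. For $\xi>0$ the slice is then
$$b\beta^2/\alpha\leq e^\tau\leq\min\{b\beta,4\}.$$
For small $\xi$ its upper boundary is the graph of the strictly concave function $\log(2b\sinh\xi)$. If the slice were finitely concave, infinitely many points of a compact arc of this graph would lie in the closure of one convex subset of the complement. The midpoint of two sufficiently close ones is interior to the slice, a contradiction.
\end{proof}

Taking $a=\sqrt[4]{2}$ and $a=i\sqrt[4]{2}$, we see that having a finite amoeba basis is not invariant under Galois conjugation. Being a component of an independent complete intersection is invariant, so $V_{\sqrt[4]2}$ is not one. The parameters in Theorem \ref{thm:main} are thus needed already in dimension three.

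\section{The Structure Theorem}

The proof has three parts. We first show that a convex piece of the boundary of an amoeba always comes from a wall. We then show that the fibers over a wall can be seen as affine slices of the amoeba. Finally, we find two different walls and use induction on the codimension.

\subsection{Convex pieces of the boundary}

Let $C\subseteq\RR^N$ be open and convex, and let $\Sigma\subseteq\partial C$ be a patch with outer unit normal $\nu$. Then $\Sigma$ is open in $\partial C$, so near each point of $\Sigma$ the set $C$ is one of its two sides. Denote by $K(\Sigma)$ the largest subtorus $K$ such that $K_\RR$ is tangent to $\Sigma$ everywhere. By analyticity, it does not change when $\Sigma$ is shrunk. We start with a familiar observation (compare \cite{Mikhalkin}).

\begin{lemma}\label{lem:normal}
Let $W$ be a variety with $\A(W)\cap C=\emptyset$. If $z$ is a smooth point of $W$ and $p=\Log z\in\Sigma$, then $\nu(p)$ annihilates $L_zW$.
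\end{lemma}

\begin{proof}
A curve crossing $\Sigma$ transversally at $p$ enters $C$. Hence $\operatorname{Re}\langle\nu(p),\xi\rangle=0$ for all $\xi$ in the complex space $L_zW$.
\end{proof}

The following theorem is a local converse to the convexity theorem of \cite{GKZ}.

\begin{theorem}\label{thm:boundary}
Let $V$ be irreducible, let $C$ be an open convex set disjoint from $\A(V)$, and let $\Sigma\subseteq\partial C\cap\A(V)$ be a patch. Then $K=K(\Sigma)$ is a wall of $V$, and $d\nu$ has generic rank $k=N-1-\dim K$.
\end{theorem}

\begin{proof}
Write $\pi=\pi_K$. After shrinking, there is an analytic section $\sigma\colon\Sigma\to V$ of the form $\sigma=\exp\zeta$, with $\zeta(q)=q+i\theta(q)$. Let $W$ be the Zariski closure of $\sigma(\Sigma)$. Since $\Sigma$ is connected and $\sigma$ is analytic, $W$ is irreducible, and its proper subvarieties have nowhere dense preimages in $\Sigma$. Put $V'=V\cap\pi^{-1}(W_K)$. By Baire's Theorem we can choose $p\in\Sigma$ so that, with $z=\sigma(p)$ and $w=\pi(z)$,
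\begin{enumerate}[label=(\alph*)]
\item $K$ is the largest subtorus annihilated by $\nu(p)$, and $d\nu$ has its generic rank at $p$;
\item $z$ and $w$ are smooth points of $W$ and $W_K$, and $d\pi$ maps $L_zW$ onto $L_wW_K$;
\item the fiber of $V'$ over $w$ has dimension at most $\dim V'-\dim W_K$.
\end{enumerate}

\emph{Step 1: at $p$ we have $\ker d\nu=K_\RR$ and $d\zeta(K_\RR)\subseteq K_\CC$.}
Let $F$ be a small connected neighborhood of $p$ in its level set for $\nu$. By (a), it is an analytic manifold with tangent space $\ker d\nu$ at $p$. Let $Z\subseteq W$ be the Zariski closure of $\sigma(F)$, which is irreducible. The smooth points $z'$ of $W$ where $\nu(p)$ annihilates $L_{z'}W$ form a Zariski closed subset of the smooth locus. By Lemma \ref{lem:normal} this subset contains $\sigma(F)$, and hence a dense open subset of $Z$. By Lemma \ref{lem:residue} and (a), $Z$ lies in a coset of $K$. So $d\zeta(\ker d\nu)\subseteq K_\CC$, and taking real parts gives $\ker d\nu\subseteq K_\RR$. On the other hand, $\nu$ takes values in the unit sphere of $K_\RR^\perp$, which has dimension $k$. Hence $\dim\ker d\nu\geq\dim K$, and equality follows.

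\emph{Step 2: $W_K$ is a hypersurface.}
By Lemma \ref{lem:normal}, the form $\langle\nu,d\zeta\rangle$ vanishes near $p$. Taking its exterior derivative, we see that the bilinear form
$$\langle d\nu(u),d\zeta(v)\rangle=b_1(u,v)+ib_2(u,v)$$
on $T_p\Sigma$ is symmetric. Its real part $b_1(u,v)=\langle d\nu(u),v\rangle$ is the second fundamental form. It is positive semidefinite by convexity, and by Step 1 it is definite on a complement $E$ of $K_\RR$ in $T_p\Sigma$.

Extend everything complex linearly, and suppose that $v\in E\otimes\CC$ satisfies $d\zeta(v)\in K_\CC$. Since $d\nu(\bar v)$ annihilates $K_\CC$, we get $b_1(\bar v,v)+ib_2(\bar v,v)=0$. Both $b_1(\bar v,v)$ and $b_2(\bar v,v)$ are real by symmetry, so $v=0$. The image of $L_zW$ in $\CC^N/K_\CC$ therefore has dimension at least $\dim E=k$. As $\nu(p)$ annihilates both $L_zW$ and $K_\CC$, we conclude that
\begin{equation}\label{eq:hyperplane}
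L_zW+K_\CC=\nu(p)^\perp .
\end{equation}
By (b), $W_K$ is a hypersurface. If it is invariant under $K''/K$, then $\nu(p)$ annihilates $K''_\CC$ by \eqref{eq:hyperplane}, and $K''=K$ by (a).

\emph{Step 3: $V_K=W_K$.}
Otherwise $V_K=T/K$, which has dimension $k+1$, and $V'\neq V$. By (c), the fiber of $V$ over $w$ has dimension at most $\dim V-(k+1)$. Cutting $V$ by this number of general hyperplanes through $z$ leaves a germ of dimension at least $k+1$ in which $z$ is isolated in its fiber. On this germ $\pi$ is finite, so its image is an analytic germ of dimension $k+1$. Thus $\pi$ maps every neighborhood of $z$ in $V$ onto a neighborhood of $w$. It follows that $\pi(\A(V)\cap U)$ is a neighborhood of $\pi(p)$ for every neighborhood $U$ of $p$.

But near $p$ the patch $\Sigma$ is a cylinder along $K_\RR$, and $\A(V)$ misses one of its sides. So for small $U$ the set $\pi(\A(V)\cap U)$ misses one side of the hypersurface $\pi(\Sigma\cap U)$, a contradiction. This proves (W1).

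\emph{Step 4: condition \textup{(W2)}.}
Let $K'\subsetneq K$. By Step 1, $L_zW\cap K_\CC$ contains $d\zeta(K_\RR)$, whose real parts fill $K_\RR$. So $L_zW\cap K'_\CC$ is strictly smaller than $L_zW\cap K_\CC$, and $d\pi_{K'}$ has rank greater than $k$ on $L_zW$. Hence $\dim V_{K'}\geq\dim W_{K'}>k=\dim V_K$.
\end{proof}

\begin{remark}\label{rem:forced}
Suppose that $C$ is a component of the complement of $\A(f)$, where $f$ vanishes on $V$. Applying the theorem also to a component $H\supseteq V$ of the zero set of $f$, we get $H=\pi_K^{-1}(V_K)$. So a polynomial in the ideal of $V$ can contribute a patch to $\partial\A(V)$ only if it is divisible by the equation of $V_K$ for some wall $K$.
\end{remark}

\subsection{Slicing along a wall}

A slice of $\A(X)$ parallel to $K_\RR$ is usually the union of a continuum of amoebas of fibers of $\pi_K$. If $K$ is a wall, we can make the union finite by slicing over the boundary of the projected amoeba.

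\begin{lemma}\label{lem:slice}
Let $X$ be uniform of codimension $c\geq2$, and let $K$ be a wall of $X$. There are a point $p\in\RR^N$ and a uniform nondegenerate subvariety $Y$ of the torus $K$ such that
$$\A(Y)=(\A(X)-p)\cap K_\RR$$
and $\rho_Y(K')=\rho_X(K')$ for all $K'\subseteq K$. In particular, $Y$ has codimension $c-1$ in $K$.
\end{lemma}

\begin{proof}
Fix a component $V$ of $X$ and a subtorus $K'\subseteq K$. Let $U\subseteq V$ be the dense open set of smooth points that map to smooth points of $V_K$ and at which $L_zV\cap K_\CC$ and $L_zV\cap K'_\CC$ have their generic dimensions. At $z\in U$, the fiber of $V\to V_K$ is smooth with tangent space $L_zV\cap K_\CC$, and the image of $K'_\CC$ modulo this space has dimension $\rho_X(K')$. Every component of a fiber has dimension at least $\dim V-\dim V_K$, while the general fibers of $V\setminus U$ are smaller. So outside a proper subvariety of $V_K$ the fibers are nonempty and all their components meet $U$.

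Let $H$ be the union of the hypersurfaces $V_K$. Let $\mathcal Z$ be the countable family formed by the components of the singular locus of $H$ and of the exceptional subvarieties just found, for all $V$ and $K'$. We claim that there is a point $q\in\A(H)$ such that $H\cap\Log^{-1}(q)$ is finite and meets no member of $\mathcal Z$.

Take a component $C$ of the complement of $\A(H)$, and a patch $\Sigma\subseteq\partial C$ lying in the amoeba of one component $H_0$ of $H$. By Theorem \ref{thm:boundary}, applied in $T/K$, the projection of $H_0$ along $K(\Sigma)$ is a hypersurface. So $H_0$ is $K(\Sigma)$-invariant, and $K(\Sigma)$ is trivial by (W1). After shrinking, $\nu$ is therefore a local diffeomorphism from $\Sigma$ to the sphere. For $Z\in\mathcal Z$, the closed set $\A(Z)\cap\Sigma$ is nowhere dense in $\Sigma$, since otherwise Theorem \ref{thm:boundary} would make $Z$ a hypersurface.

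Let $\gamma$ be the logarithmic Gauss map, which sends a smooth point $w$ of $H$ to the annihilator of $L_wH$. It takes values in a complex projective space of dimension $\dim H$, so its infinite fibers lie over a proper subvariety. By Baire's Theorem we can choose $q\in\Sigma$ outside all the $\A(Z)$ and such that $\gamma^{-1}([\nu(q)])$ is finite. All points of $H$ over $q$ are smooth, so by Lemma \ref{lem:normal} they belong to this finite set. This proves the claim.

Choose $p\in\pi_K^{-1}(q)$. For each $w\in H\cap\Log^{-1}(q)$, choose $z_w\in T$ with $\pi_K(z_w)=w$ and $\Log z_w=p$, and set
$$Y=\bigcup_w\,(z_w^{-1}X\cap K).$$
This variety has the stated amoeba, and by the first paragraph all its components have the stated function $\rho$. By \eqref{eq:rho}, the projection of any component along $K'\subsetneq K$ has dimension $\dim V_{K'}-\dim V_K$. This is positive by (W2), so $Y$ is nondegenerate.
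\end{proof}

\subsection{Finding the planes}

\begin{proposition}\label{prop:planes}
Let $X$ be uniform and nondegenerate of codimension $c\geq1$. If $\A(X)$ is finitely concave, then $X$ has planes $K_1,\dots,K_c$ with $\rho_X(K_1\cdots K_c)=c$.
\end{proposition}

\begin{proof}
We use induction on $c$. If $c=1$, the logarithmic Gauss map $[\gamma_1:\dots:\gamma_N]$ of a component is not constant, by Lemma \ref{lem:residue}. Then some ratio $\gamma_i/\gamma_j$ is not constant, and the coordinate subtorus with indices $i,j$ is a plane.

Let $c\geq2$. By Lemma \ref{lem:thin}, $\A(X)$ has interior points, so $\partial\A(X)$ contains a patch. After shrinking, any patch $\Sigma\subseteq\partial\A(X)$ lies in the amoeba of one component of $X$ and in the boundary of one of the convex sets covering the complement. By Theorem \ref{thm:boundary}, $K(\Sigma)$ is a wall.

We claim that $X$ has at least two walls. Suppose that $K$ is the only one, and let $0\neq v\in K_\RR$. All patches of $\partial\A(X)$ are tangent to $v$, so by Sard's Theorem almost every line parallel to $v$ misses $\partial\A(X)$. Hence the closure of the interior of $\A(X)$ is invariant under $K_\RR$.

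On an irreducible variety, $\Log$ has its maximal rank on a dense open set, so the amoeba is either nowhere dense or the closure of its interior. The invariant set above is therefore $\A(X_1)$, where $X_1$ is the union of the components of $X$ of the second kind. Every slice of $\A(X_1)$ parallel to $K_\RR$ is then empty or a full translate of $K_\RR$. But Lemma \ref{lem:slice}, applied to $X_1$, gives a slice that is the amoeba of a nonempty proper subvariety of $K$. This contradiction proves the claim.

Let $K\neq\tilde K$ be walls. Their product strictly contains one of them, so $\rho_X(K\tilde K)=c$ by (W1). Fix a very general point of a component of $X$. The variety $Y\subseteq K$ of Lemma \ref{lem:slice} has a finitely concave amoeba. By induction, $K$ contains $c-1$ planes of $Y$, which are also planes of $X$, and whose images in the normal space span the image of $K_\CC$. The same holds for $\tilde K$. The images of all these planes are lines spanning the $c$-dimensional normal space, and we select $c$ independent ones.
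\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take planes $K_1,\dots,K_c$ as in Proposition \ref{prop:planes}. At a very general point their images in the normal space are independent lines, and no nonzero rational vector of any $(K_i)_\RR$ has image zero. So the sum of the $(K_i)_\RR$ is direct, and $N\geq2c$. Choose $N-2c$ independent characters $t$ that are trivial on all $K_i$. For each $i$, choose characters $x_i,y_i$ that are independent on $K_i$ and trivial on $K^{(i)}=\prod_{j\neq i}K_j$.

We have $\rho_V(K_1\cdots K_c)=c$ and $\rho_V(K^{(i)})=c-1$. By \eqref{eq:rho}, $t$ is dominant on $V$, and the image of $V$ under $(t,x_i,y_i)$ is dense in an irreducible hypersurface $g_i=0$. For every one-dimensional $K'\subseteq K_i$ we also have $\rho_V(K'K^{(i)})=c$. So $(t,x_i^ay_i^b)$ is dominant on $V$ whenever $(a,b)\neq(0,0)$, which means that the Newton polygon of $g_i$ is two-dimensional.

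Finally, a component of $g_1=\dots=g_c=0$ that contains $V$ dominates the torus of parameters, and its general fibers map finitely into products of $c$ curves. Its dimension is at most $(N-2c)+c=\dim V$, so it equals $V$.
\end{proof}

\section{Consequences and classifications}

We now turn to families in which the existence of a finite amoeba basis can be decided completely.

\subsection{Small dimension and general equations}

The original conjecture of Nisse and Sottile holds, in the following form, whenever there is no room for parameters. By Proposition \ref{prop:galois}, neither inequality below can be relaxed.

\begin{corollary}
Let $V$ be irreducible, and let $N_0$ be the dimension of the smallest coset of a subtorus containing it. Suppose that $\dim V\leq2$ or $2\dim V\leq N_0$. Then $V$ has a finite amoeba basis if and only if it is a component of an independent complete intersection.
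\end{corollary}

\begin{proof}
Sufficiency was seen in Section 3. For necessity, choose coordinates in which the coset is defined by fixing $N-N_0$ variables. These equations are independent of any equations in the other variables, so we may work in the coset. There $V$ is nondegenerate, of codimension $c$ say, and its amoeba is finitely concave. If $c\leq1$ there is nothing to prove. Otherwise Theorem \ref{thm:main} gives $\dim V\geq c\geq2$. Either hypothesis then forces $N_0=2c$, so there are no parameters.
\end{proof}

Next we confirm the expectation, expressed in \cite{NS}, that finite amoeba bases are rare.

\begin{corollary}
Let $2\leq c\leq N-1$, and fix $c$ finite subsets of $\ZZ^N$, each affinely spanning $\RR^N$. For almost all $f_1,\dots,f_c$ with these supports, the variety $X$ defined by $f_1=\dots=f_c=0$ has no finite amoeba basis.
\end{corollary}

\begin{proof}
The pairs $(f,z)$ with $f(z)=0$ form a vector bundle over $T$, and for fixed $z$ the differentials $df_i(z)$ are arbitrary. So, for each $K$, there is a dense open set of pairs at which these differentials are independent and have rank $\min\{c,\dim K\}$ on $K_\CC$. On this set the projection to $f$ is a submersion, so $X$ is nonempty for general $f$. By counting dimensions, for general $f$ every component of $X$ meets this set.

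For almost all $f$, the variety $X$ is thus uniform with $\rho_X(K)=\min\{c,\dim K\}$. It is nondegenerate by \eqref{eq:rho} and has no planes, so Proposition \ref{prop:planes} applies.
\end{proof}

\subsection{Determinantal varieties}

The theorem of Goucha and Gouveia turns out to be the only nontrivial one of its kind, even if arbitrary polynomials are allowed in place of minors.

\begin{theorem}\label{thm:det}
Let $1\leq k<n\leq m$. The variety $Y_k^{n,m}$ has a finite amoeba basis if and only if $k=1$ or $k=n-1$. In all other cases its amoeba is not even finitely concave.
\end{theorem}

\begin{proof}
For $k=1$ the $2\times2$ minors are an amoeba basis, and the case $k=n-1$ is in \cite{GG}. Let $2\leq k\leq n-2$, and parametrize $V=Y_k^{n,m}$ by $X_{ij}=\langle u_i,v_j\rangle$ with $u_i,v_j\in\CC^k$. These are pairwise nonproportional irreducible polynomials, so no nontrivial monomial in them is constant and $V$ is nondegenerate. By Proposition \ref{prop:planes} it is enough to show that $V$ has no planes.

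Suppose that $K$ is a plane, with $K_\RR$ spanned by integer matrices $B$ and $B'$. There is a rational function $\varphi$ on $V$ such that $B-\varphi(X)B'\in L_XV$ for general $X$. If $\varphi$ were constant, $V$ would be invariant under the one-parameter group generated by $B-\varphi B'$. It would then be invariant under the Zariski closure of that group, a nontrivial subtorus of $K$, contrary to the definition of a plane. We will nevertheless show that $\varphi$ is constant.

Call $(i,i';j,j')$ \emph{active} if $B'_{ij}+B'_{i'j'}\neq B'_{ij'}+B'_{i'j}$. Active quadruples exist, since otherwise $B'$ would generate a scaling of rows and columns, which preserves $V$. Fix one, and take sets $I\supseteq\{i,i'\}$ and $J\supseteq\{j,j'\}$ of size $k+1$. The logarithmic differential of the minor $\det X_{IJ}$ is the functional
$$\ell(M)=\sum_{\sigma\colon I\to J}\operatorname{sgn}(\sigma)\Big(\sum_{r\in I}M_{r\sigma(r)}\Big)\prod_{r\in I}X_{r\sigma(r)},$$
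where $\sigma$ runs over bijections, and it vanishes on $L_XV$. For $M=B'$ the inner sums are not all equal, so $\ell(B')$ is not a multiple of the minor. As $X_{IJ}$ ranges over a dense set of singular matrices, $\ell(B')$ does not vanish identically on $V$. Hence $\varphi=\ell(B)/\ell(B')$ depends only on $X_{IJ}$.

Since $m\geq n\geq k+2$, any row other than $i,i'$ can be left out of $I$, and similarly for columns. So $\varphi$ depends only on $u_i,u_{i'},v_j,v_{j'}$. For a third row $i''$, one of $(i,i'';j,j')$ and $(i'',i';j,j')$ is also active. Therefore $\varphi$ depends on at most one of the vectors $u$ and, in the same way, on at most one of the vectors $v$. It is invariant under scaling these two vectors, and under $(u,v)\mapsto(Gu,G^{-T}v)$ for $G\in GL_k(\CC)$. These operations are transitive on the pairs with $\langle u,v\rangle\neq0$, so $\varphi$ is constant.
\end{proof}

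\subsection{Linear spaces}

For linear spaces the answer depends only on the matroid. Here the proof uses Lemma \ref{lem:thin} together with the following closure property.

\begin{lemma}\label{lem:proj}
Suppose that the complement of $S\subseteq\RR^{N+1}$ is a union of $r$ open convex sets. Then the complement of the coordinate projection of $S$ to $\RR^N$ is a union of open convex sets, whose number is bounded in terms of $r$.
\end{lemma}

\begin{proof}
If an open convex set contains a ray, it contains the parallel ray from each of its points. So the vertical line over $q$ misses $S$ exactly when there is a sequence of distinct sets among the given ones with the following properties: the first contains a downward ray, the last contains an upward ray, the first meets the line, and consecutive ones meet each other on the line. For a fixed sequence, the set of such $q$ is a finite intersection of projections of open convex sets.
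\end{proof}

\begin{theorem}\label{thm:linear}
Let $L\subseteq\CC^N$ be a linear subspace contained in no coordinate hyperplane, and let $V=L\cap T$. The following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item The linear forms of minimal support vanishing on $L$ form an amoeba basis of $V$;
\item $V$ has a finite amoeba basis;
\item $\A(V)$ is finitely concave;
\item The matroid of the coordinate functions on $L$ has no minor isomorphic to $U_{2,4}$ or $M(K_4)$.
\end{enumerate}
\end{theorem}

\begin{proof}
It is clear that (i) implies (ii) and that (ii) implies (iii).

Assume (iv). Such a matroid is the cycle matroid of a connected graph $G$ with no $K_4$ minor, and its representation over $\CC$ is unique up to scaling \cite{Oxley}. We may thus take $L$ to consist of the vectors $(p_u-p_v)_{uv\in E(G)}$ with $p_v\in\CC$. The forms in (i) correspond to the cycles of $G$. A point in all their amoebas gives positive edge lengths for which every edge is a shortest path between its ends.

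We place the vertices as in the study of realizable graphs \cite{BC}. The simple graph underlying $G$ is a spanning subgraph of a graph built from one edge by repeatedly adding a vertex adjacent to both ends of an existing edge \cite[Section 7.3]{Diestel}. Give each new edge the distance between its ends in $G$. Every triangle then satisfies the triangle inequalities, so the vertices can be placed in $\CC$ one at a time with the required distances. This proves (i).

Finally, assume (iii), and suppose that one of the two forbidden minors occurs on a set $E$ of coordinates, after contracting a set $F$ and deleting the rest. It is the matroid of $L'=\{z_E:z\in L,\ z_F=0\}$. Put $V'=L'\cap(\CC^*)^E$. The coordinates on $L'$ are pairwise nonproportional, so $V'$ is nondegenerate. Scalars of absolute value one act trivially on its amoeba, which therefore has dimension at most $2\dim L'-1<|E|$.

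For a positive integer $s$, let $S_s$ be the projection to $\RR^E$ of
$$\A(V)\cap\{q:\ q_e\leq-s\text{ for all }e\in F\}.$$
By Lemma \ref{lem:proj}, the complement of $S_s$ is a union of open convex sets $C_1^s,\dots,C_r^s$, with $r$ independent of $s$. In particular $S_s$ is closed, and it contains $\A(V')$ because $V$ is dense in $L$. Since the projection of $L$ to $\CC^{E\cup F}$ is closed, the sets $S_s$ decrease to $\A(V')$.

Pass to a subsequence along which each $\overline{C_i^s}$ converges, in the sense of Painlev\'e and Kuratowski, to a closed convex set $D_i$, possibly empty \cite[Chapter 4]{RW}. The $D_i$ cover the complement of $\A(V')$. An interior point of $D_i$ lies in $C_i^s$ for all large $s$, so it is not in $\A(V')$. By Lemma \ref{lem:thin}, $V'$ is degenerate, a contradiction.
\end{proof}

\section{Applications and outlook}

Theorem \ref{thm:det} addresses the first open question of \cite{GG}, which asks for characterizations of the intermediate phaseless ranks. Any characterization of $\rankp(A)>k$ by finitely many open log-convex alternatives, such as scaled diagonal dominance, is impossible for $2\leq k\leq n-2$. Two other questions from that list have short answers.

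\subsection{Typical phaseless ranks}

A phaseless rank is \emph{typical} if it is attained on a nonempty open set. Goucha and Gouveia bounded the least typical rank from below by counting parameters. Their bound is exact.

\begin{proposition}
Let $2\leq n\leq m$ and $1\leq k\leq n$. Then
$$\dim\A(Y_k^{n,m})=\min\{nm,\ 2k(n+m-k)-(n+m-1)\},$$
and $k$ is a typical phaseless rank if and only if $2(n-k)(m-k)\leq(n-1)(m-1)$.
\end{proposition}

\begin{proof}
The theorem of Draisma, Rau and Yuen \cite{DRY} states that, for irreducible $V$,
$$\dim\A(V)=2\dim V+\min_K\,(2\rho_V(K)-\dim K).$$
The function being minimized is submodular, so it has a unique largest minimizer $K$. For $V=Y_k^{n,m}$, this subtorus is invariant under row and column permutations. It also contains the torus $S$ of row and column scalings, which preserves $V$ and has dimension $n+m-1$. The quotient $\RR^{n\times m}/S_\RR$ is the tensor product of the standard representations of the two symmetric groups, so it is irreducible. Hence $K=S$ or $K=T$, which gives the formula.

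The least typical rank is therefore the least $k$ satisfying the stated inequality. The rank $n$ is typical by diagonal dominance. Since $\rankp$ is a semialgebraic function, it is locally constant outside a set of measure zero. Choose one matrix from an open set realizing each of these two ranks, and transform the first into the second one entry at a time. For almost every choice, all intermediate matrices have typical rank. Each step changes the phaseless rank by at most one, so every value in between is typical.
\end{proof}

In particular, many of the amoebas in Theorem \ref{thm:det} are full-dimensional, starting with that of $Y_2^{4,4}$, and so are not covered by the obstruction of \cite{NS}.

\subsection{Complexity}

Deciding whether $\rankp(A)\leq n-1$ is a linear programming problem \cite{GG}. The very next case is as hard as the existential theory of the reals.

\begin{proposition}
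Deciding whether an $n\times m$ matrix $A$, with $n\leq m$, satisfies $\rankp(A)\leq n-2$ is $\exists\RR$-complete, even for $0/1$ matrices with three ones in each column.
\end{proposition}

\begin{proof}
Membership in $\exists\RR$ is clear. Schaefer \cite{Schaefer} proved that it is $\exists\RR$-complete to decide whether the vertices of a graph $G$ can be sent to points $p_v\in\CC$, not necessarily distinct, with $|p_u-p_v|=1$ on every edge. Gluing its components at a vertex, we may assume that $G$ is connected. Let $A$ be its vertex-edge incidence matrix with an extra row of ones, indexed by $0$. Repeat columns if necessary so that $n\leq m$.

Looking at left kernels, $\rankp(A)\leq n-2$ holds exactly when there are vectors $\lambda_0$ and $\lambda_v$, together spanning $\CC^2$, such that every edge $uv$ admits a relation
$$\omega_0\lambda_0+\omega_u\lambda_u+\omega_v\lambda_v=0,\qquad|\omega_0|=|\omega_u|=|\omega_v|=1.$$
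Given points $p_v$, we can take $\lambda_0=(1,0)$ and $\lambda_v=(p_v,1)$. Conversely, by connectivity the $\lambda_v$ agree modulo $\lambda_0$ up to scalars of absolute value one. Since the vectors span $\CC^2$, a change of basis and of phases brings them to the form just given. The relations then force $\omega_v=-\omega_u$ and $|p_u-p_v|=1$.
\end{proof}

\subsection{Conclusion and open questions}

We have shown that an irreducible variety with a finite amoeba basis is a family of independent complete intersections, and we have decided the existence of such a basis in several natural classes. We have not obtained a necessary and sufficient condition for all varieties. By Proposition \ref{prop:galois}, such a condition must involve real geometry. The following questions remain open.

\begin{enumerate}
\item If an irreducible nondegenerate variety has a finite amoeba basis, do the equations of its walls already form one? By Remark \ref{rem:forced}, no other polynomials in its ideal contribute patches to the boundary.
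\item Does finite concavity of the amoeba imply the existence of a finite amoeba basis?
\item When there is no finite basis, how many hypersurfaces are needed to approximate the amoeba within $\varepsilon$ on a bounded set?
\item Is there a manageable semialgebraic description of the $4\times4$ matrices of phaseless rank at most two?
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{BC} M. Belk and R. Connelly. Realizability of graphs. \emph{Discrete Comput. Geom.}, 37:125--137, 2007.

\bibitem{BCR} J. Bochnak, M. Coste, and M.-F. Roy. \emph{Real Algebraic Geometry}. Springer, 1998.

\bibitem{CH} P. Camion and A. J. Hoffman. On the nonsingularity of complex matrices. \emph{Pacific J. Math.}, 17:211--214, 1966.

\bibitem{Diestel} R. Diestel. \emph{Graph Theory}. Springer, fifth edition, 2017.

\bibitem{DRY} J. Draisma, J. Rau, and C. H. Yuen. The dimension of an amoeba. \emph{Bull. Lond. Math. Soc.}, 52:16--23, 2020.

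\bibitem{GKZ} I. M. Gelfand, M. M. Kapranov, and A. V. Zelevinsky. \emph{Discriminants, Resultants, and Multidimensional Determinants}. Birkh\"auser, 1994.

\bibitem{GG} A. P. Goucha and J. Gouveia. The phaseless rank of a matrix. \emph{SIAM J. Appl. Algebra Geom.}, 5(3):526--551, 2021.

\bibitem{Mikhalkin} G. Mikhalkin. Real algebraic curves, the moment map and amoebas. \emph{Ann. of Math.}, 151:309--326, 2000.

\bibitem{Nisse} M. Nisse. Amoeba finite basis does not exist in general. arXiv:1403.3912, 2014.

\bibitem{NS} M. Nisse and F. Sottile. Describing amoebas. \emph{Pacific J. Math.}, 317, 2022. The conjecture is Conjecture 5.3 in the first version of arXiv:1805.00273.

\bibitem{Oxley} J. Oxley. \emph{Matroid Theory}. Oxford University Press, second edition, 2011.

\bibitem{Purbhoo} K. Purbhoo. A Nullstellensatz for amoebas. \emph{Duke Math. J.}, 141:407--445, 2008.

\bibitem{RW} R. T. Rockafellar and R. J.-B. Wets. \emph{Variational Analysis}. Springer, 1998.

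\bibitem{Schaefer} M. Schaefer. Realizability of graphs and linkages. In \emph{Thirty Essays on Geometric Graph Theory}, pages 461--482. Springer, 2013.

\bibitem{SdW} F. Schroeter and T. de Wolff. The boundary of amoebas. arXiv:1310.7363, 2013.

\end{thebibliography}

\end{document}
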